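\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\NP}{\mathrm{NP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}

\title[Covering systems and the $K(\pi,1)$ problem]{Covering systems and the $K(\pi,1)$ problem for toric and elliptic arrangements}
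\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that deciding from its equations whether a toric or elliptic arrangement has aspherical complement is coNP-hard, already in dimension two. The proof rests on a classification of the aspherical two-dimensional arrangements in which all but two of the hypersurfaces are parallel. For these arrangements, asphericity encodes covering systems of congruences and the problem is coNP-complete. We also determine the complexity of the fiber-type property in arbitrary dimension. It is coNP-complete in general, and it can be decided in polynomial time for arrangements of subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The $K(\pi,1)$ problem asks for a way to tell whether the complement of a given arrangement is aspherical; see \cite{FR87,FR00} for its history. For hyperplanes, the classical sufficient conditions are simpliciality \cite{Deligne}, the fiber-type property \cite{FR85,Terao}, and Falk's weight test \cite{Falk}. The best known obstruction is the simple triangle of Falk and Randell \cite{FR87}. M\"ucksch \cite{Mucksch} has recently reviewed the available obstructions and shown how to apply some of them to restrictions. No test is known to be both necessary and sufficient.

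The same problem arises for \emph{toric} and \emph{elliptic} arrangements, whose hypersurfaces are level sets of characters on a power of $\C^\times$ or of an elliptic curve (Definition~\ref{def:arr}). Toric arrangements of root systems are aspherical by the theorem of Paolini and Salvetti \cite{PS}. Bibby and Delucchi \cite{BD} obtained a class of aspherical toric and elliptic arrangements by characterizing the fiber-type property combinatorially.

We ask whether there is a complete criterion that can be checked efficiently from the equations of the arrangement. Our main result is that there is none, unless $\mathrm P=\NP$. We are not aware of an earlier published lower bound for this problem. Integers are written in binary unless we say otherwise.

\begin{introthm}[Hardness, Theorem~\ref{thm:hard} and Corollary~\ref{cor:complete}]\label{thm:A}
In every fixed dimension $n\geq2$, it is $\coNP$-hard to decide whether a toric arrangement has a $K(\pi,1)$ complement, and likewise for elliptic arrangements. For two-dimensional arrangements in which all but two of the hypersurfaces are parallel, both problems are $\coNP$-complete.
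\end{introthm}

A sufficient condition for asphericity typically consists of some auxiliary data, such as a tower of fibrations or a system of weights, together with a procedure that checks the data. Theorem~\ref{thm:A} limits every test of this kind.

\begin{introcor}[Corollary~\ref{cor:cert}]
Unless $\NP=\coNP$, no system of certificates of polynomial size, verifiable in polynomial time, establishes asphericity for exactly the $K(\pi,1)$ toric arrangements. The same holds for elliptic arrangements.
\end{introcor}

The topological input is an exact solution of the $K(\pi,1)$ problem for the class that appears in Theorem~\ref{thm:A}. The obstruction we use is a free abelian subgroup of excessive rank, an idea that comes from the simple triangle test \cite{FR87}.

\begin{introthm}[Classification, Theorem~\ref{thm:class}]\label{thm:C}
Let $\A$ be an essential two-dimensional toric or elliptic arrangement in which all but at most two of the hypersurfaces are parallel. Then either $\A$ is fiber-type, or the fundamental group of its complement contains $\Z^3$. In particular, the complement is a $K(\pi,1)$ if and only if $\A$ is fiber-type.
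\end{introthm}

For these arrangements, being fiber-type can express that finitely many residue classes cover the integers. Stockmeyer and Meyer \cite{SM} showed that the latter property is hard to decide (see \cite[Problem AN2]{GJ}). The device of storing such a problem in the roots of binomials of high degree goes back to Plaisted \cite{Plaisted}.

For the fiber-type property we obtain matching upper bounds, with the dimension as part of the input. The algorithm is greedy, like the one of Fulkerson and Gross for chordal graphs \cite{FG}.

\begin{introthm}[Recognition, Theorem~\ref{thm:recognition}]\label{thm:D}
Deciding whether a toric or elliptic arrangement is fiber-type is $\coNP$-complete. It can be done in polynomial time if all hypersurfaces are subgroups, if all hypersurfaces are connected, or if the characters are written in unary.
\end{introthm}

These results fall short of a solution of the $K(\pi,1)$ problem, and they do not say whether it is decidable. Our hard instances have hypersurfaces with exponentially many components. Hence they give no lower bound for hyperplane arrangements that are listed one hyperplane at a time (Question~\ref{q:open}).

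\section{Fiber-type arrangements}

In this section we turn the fiber-type property into a covering condition on finite cosets (Lemma~\ref{lem:cross} and Proposition~\ref{prop:bundle}).

\subsection{Arrangements}
Let $\G=\C/\Lambda$, written additively, where $\Lambda=\Z$ in the \emph{toric} case and $\Lambda=\Z[i]$ in the \emph{elliptic} case. All elliptic curves are isomorphic as real Lie groups, so the choice of lattice does not affect the topology of the spaces below. Put $T=\G^n$. A vector $\alpha\in\Z^n$ defines a homomorphism $T\to\G$, which we also denote by $\alpha$.

\begin{definition}\label{def:arr}
An \textbf{arrangement} $\A$ is a finite list of pairs $(\alpha,\theta)$, where $\alpha\in\Z^n$ is nonzero and $\theta\in\G$ is a torsion element. We identify such a pair with its \textbf{hypersurface} $\{t\in T:\alpha(t)=\theta\}$, and we call the vectors $\alpha$ that occur the \textbf{characters} of $\A$. Two hypersurfaces are \textbf{parallel} if their characters are proportional. The complement in $T$ of the union of the hypersurfaces is denoted by $M(\A)$.
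\end{definition}

As input to an algorithm, $\theta$ is given by a representative in $\Q$ or $\Q(i)$. We assume that $\A$ is \textbf{essential}, meaning that its characters span $\Q^n$. This loses nothing for the $K(\pi,1)$ problem, because in general $M(\A)$ is the product of a power of $\G$ and the complement of an essential arrangement.

A \textbf{flat} is a subspace of $\Q^n$ spanned by characters of $\A$. For a subspace $W\subseteq\Q^n$, let $\A_W$ consist of the hypersurfaces whose character lies in $W$. These are pulled back along the surjection
\[
T\longrightarrow T_W:=\Hom(W\cap\Z^n,\G),
\]
and we write $M_W\subseteq T_W$ for the complement of their images. An inclusion $U\subseteq W$ induces a map $M_W\to M_U$.

\begin{definition}[cf.\ \cite{FR85,BD}]
A flat $W$ is \textbf{fiber-type} if there are subspaces $0=W_0\subset W_1\subset\dots\subset W_r=W$ with $\dim W_j=j$ such that every map $M_{W_j}\to M_{W_{j-1}}$ is a fiber bundle. The arrangement $\A$ is fiber-type if the flat $\Q^n$ is.
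\end{definition}

\subsection{Crossings}
Let $W$ be a nonzero flat and let $U\subset W$ be a hyperplane, that is, a subspace of codimension one.

\begin{definition}
The hyperplane $U$ is \textbf{absorbing} in $W$ if, for any two nonparallel hypersurfaces $H,H'\in\A_W\setminus\A_U$, the intersection $H\cap H'$ lies in the union of the hypersurfaces of $\A_U$. It is \textbf{modular} in $W$ if the span of any two nonproportional characters in $W\setminus U$ contains a character that lies in $U$.
\end{definition}

\begin{lemma}\label{lem:cross}
Let $H=(\alpha,\theta)$ and $H'=(\beta,\theta')$ be nonparallel members of $\A_W\setminus\A_U$. Choose coprime integers $p,q$ with $p\alpha+q\beta\in U$, and write $p\alpha+q\beta=d\gamma$ with $d\geq1$ and $\gamma\in\Z^n$ primitive. Put
\[
Z:=\{z\in\G: dz=p\theta+q\theta'\}.
\]
Then $H\cap H'$ lies in the union of the hypersurfaces of $\A_U$ if and only if
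\begin{equation}\label{eq:cover}\tag{$*$}
\text{for every $z\in Z$ there is a pair $(k\gamma,\eta)\in\A$, with $k\in\Z$, such that $kz=\eta$.}
\end{equation}
Moreover, $d$ divides every $2\times2$ minor of the matrix with rows $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Choose integers $p',q'$ with $pq'-p'q=1$ and put $\delta=p'\alpha+q'\beta$. Then $\alpha\wedge\beta=d\,\gamma\wedge\delta$, which gives the last claim, and
\[
H\cap H'=\{t\in T:\gamma(t)\in Z,\ \delta(t)=p'\theta+q'\theta'\}.
\]
The map $(\gamma,\delta)\colon T\to\G^2$ is surjective, since $\gamma$ and $\delta$ are linearly independent. Hence $\gamma(H\cap H')=Z$.

Let $C$ be a component of $H\cap H'$. A character in $\Q\alpha+\Q\beta$ is constant on $C$, while any other character has nowhere dense level sets on $C$. Thus $C$ is covered by the hypersurfaces of $\A_U$ if and only if it lies in a single one, whose character must then belong to $U\cap(\Q\alpha+\Q\beta)=\Q\gamma$. Finally, $C$ lies in $(k\gamma,\eta)$ exactly when the constant value $z=\gamma(C)$ satisfies $kz=\eta$.
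\end{proof}

\begin{lemma}\label{lem:modular}
Let $U$ be a hyperplane in a flat $W$.
\begin{enumerate}[(1)]
\item If $U$ is absorbing then it is modular, and if it is modular then it is a flat.
\item Let $V\subseteq W$ be a flat not contained in $U$. If $U$ is modular, respectively absorbing, in $W$, then so is $U\cap V$ in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $Z$ in Lemma~\ref{lem:cross} is nonempty, so \eqref{eq:cover} provides a character in $\Q\gamma$. This proves the first implication. Now let $U$ be modular, let $U'$ be the span of the characters in $U$, and fix a character $\alpha\in W\setminus U$. By modularity every character in $W$ lies in $U'+\Q\alpha$. Hence $W=U'+\Q\alpha$, and so $U'=U$.

(2) If $\alpha,\beta\in V\setminus U$, then their span meets $U$ inside $U\cap V$. The claim about modularity follows. It also follows that condition \eqref{eq:cover} for this pair is the same for $U\subset W$ as for $U\cap V\subset V$.
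\end{proof}

\subsection{Fiber bundles}
When all hypersurfaces are subgroups, the next statement is a form of the fibration theorem of Bibby and Delucchi \cite{BD}, which extends that of Terao \cite{Terao}. We need translated hypersurfaces as well. As in \cite{BD}, the proof counts the punctures in a fiber.

\begin{proposition}\label{prop:bundle}
The map $M_W\to M_U$ is a fiber bundle if and only if $U$ is absorbing in $W$. Its fibers are complements of nonempty finite subsets of $\G$.
\end{proposition}

\begin{proof}
A splitting $W\cap\Z^n\cong(U\cap\Z^n)\oplus\Z$ identifies $T_W$ with $T_U\times\G$. A member of the nonempty set $\A_W\setminus\A_U$ then has an equation $\alpha'(x)+cy=\theta$ with $c\neq0$. Over a small ball $B\subseteq T_U$, it is a finite union of graphs of affine functions $B\to\G$ with linear part $-\alpha'/c$. Two hypersurfaces give the same linear part exactly when they are parallel.

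Let $f_1,\dots,f_\ell$ be the distinct functions obtained from all of $\A_W\setminus\A_U$. Two of them with the same linear part agree nowhere, and two with different linear parts agree on a nowhere dense set. So $\ell$ is the number of punctures in a generic fiber, and it does not depend on $B$ because $T_U$ is connected. The fiber over $x\in M_U$ has fewer than $\ell$ punctures precisely when two nonparallel members of $\A_W\setminus\A_U$ meet above $x$.

If $U$ is not absorbing, such a point $x$ exists. Then the connected space $M_U$ has two fibers with different Euler characteristics, and the map is not a bundle. If $U$ is absorbing, then over $B\cap M_U$ the map is the pullback along $(f_1,\dots,f_\ell)$ of the Fadell--Neuwirth bundle $\Conf_{\ell+1}(\G)\to\Conf_\ell(\G)$ \cite{FN}, and hence is locally trivial.
\end{proof}

Punctured surfaces are aspherical. By the long exact homotopy sequence, the complement of a fiber-type arrangement is therefore a $K(\pi,1)$.

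\begin{corollary}\label{cor:greedy}
An arrangement is fiber-type if and only if every nonzero flat has an absorbing hyperplane.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:bundle} and Lemma~\ref{lem:modular}(1), a nonzero flat is fiber-type if and only if it has an absorbing hyperplane which is itself a fiber-type flat. This proves that the condition is sufficient.

For necessity we show, by induction on $\dim W$, that every flat $V$ inside a fiber-type flat $W$ is fiber-type. This is clear for $W=0$. Otherwise let $U$ be a fiber-type absorbing hyperplane of $W$. If $V\subseteq U$, we apply the inductive hypothesis. If not, then by Lemma~\ref{lem:modular} the subspace $U\cap V$ is a flat and is absorbing in $V$. It is fiber-type by the inductive hypothesis for $U$, and hence so is $V$.
\end{proof}

\section{Two hypersurfaces and a parallel family}

Throughout this section $n=2$ and $\A=\{H,H'\}\cup\V$, where the members of $\V$ are parallel to each other.

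\subsection{The periodic model}\label{sec:model}
Suppose first that the characters of $\A$ span only two distinct lines in $\Q^2$. Either line is then absorbing, because there are no pairs to check, and so $\A$ is fiber-type. From now on we assume that $\V\neq\emptyset$ and that $H$, $H'$ and $\V$ have three different directions.

Write $H=(\alpha,\theta)$ and $H'=(\beta,\theta')$, and lift $\theta,\theta'$ to $\C$. The functions $a=\alpha-\theta$ and $b=\beta-\theta'$ are affine coordinates on the universal cover $\C^2$ of $T$. Choose coprime integers $p,q$, necessarily nonzero, such that $p\alpha+q\beta$ is proportional to the characters of $\V$, and put $u=pa+qb$. The preimage of $\bigcup\V$ is $u^{-1}(S)$ for a nonempty, closed and discrete set $S\subset\C$. We obtain a covering space $\widehat M$ of $M(\A)$, namely
\[
\widehat M=X\setminus u^{-1}(S),\qquad\text{where}\quad X=\{(a,b)\in\C^2: a\notin\Lambda,\ b\notin\Lambda\}.
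\]
The lifts of $H$ and $H'$ cross at the points of $\Lambda^2$, and $u(\Lambda^2)=\Lambda$ because $p$ and $q$ are coprime. Moving the origin to another point of $\Lambda^2$ translates $S$ by an arbitrary element of $\Lambda$.

\subsection{Commuting meridians}
Let $X_t=X\cap u^{-1}(t)$. Let $R$ be a wedge of two circles, and let $\rho\colon R\to\C\setminus\{0,1\}$ traverse the circles of radius $\frac12$ about $0$ and about $1$, both counterclockwise and starting at $\frac12$. For $t\neq0$ define
\[
f_t=\Bigl(\frac{t\rho}{p},\frac{t(1-\rho)}{q}\Bigr)\colon R\longrightarrow u^{-1}(t).
\]
Since $|\rho|$ and $|1-\rho|$ are at most $\frac32$, we have
\begin{equation}\label{eq:small}
f_t(R)\subseteq X_t\qquad\text{whenever }0<\tfrac32|t|<\min(|p|,|q|).
\end{equation}

Suppose that $0\notin S$. For small $\epsilon>0$ the set $D=\{(a,b):0<|a|,|b|<\epsilon\}$ is then contained in $\widehat M$. Call $t\neq0$ \emph{small} if $f_t(R)\subseteq D$. This holds for all nonzero $t$ close enough to $0$.

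\begin{lemma}\label{lem:Z3}
Suppose that $0\notin S$ and $s\in S$. Let $c\colon[0,1]\to\C$ be a path from a small value to $s$, with $c(r)\notin S$ for $r<1$. If there is a continuous family of maps $g_r\colon R\to X_{c(r)}$ with $g_0=f_{c(0)}$, then $\pi_1(\widehat M)$ contains $\Z^3$.
\end{lemma}

\begin{proof}
Put $e=(1/p,0)$, so that $u(e)=1$. The set $g_1(R)$ is compact and $X$ is open. Hence there is $\delta>0$ such that $g_1+we$ has image in $X$ for all $|w|\leq\delta$, and such that $s$ is the only point of $S$ within distance $\delta$ of $s$. We obtain a map
\[
G\colon R\times\{w\in\C:0<|w|\leq\delta\}\longrightarrow\widehat M,\qquad G(x,w)=g_1(x)+we.
\]
For $r<1$ close to $1$, the maps $g_r$ and $G(\,\cdot\,,c(r)-s)$ take values in the line $u=c(r)$ and are uniformly close to $g_1$. The straight homotopy between them thus stays in $X_{c(r)}\subseteq\widehat M$. It follows that $G(\,\cdot\,,\delta)$ is freely homotopic in $\widehat M$ to $g_0$.

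Now $g_0$ factors through $D$, whose fundamental group is abelian. Therefore the images under $G$ of the two loops of $R$ commute. They also commute with the image of the loop in the variable $w$. These three classes define a homomorphism $\Z^3\to\pi_1(\widehat M)$.

The functions $a$, $b$ and $u-s$ do not vanish on $\widehat M$. Their winding numbers along the two loops of $R$ can be computed on $g_0$, and they are $(1,0,0)$ and $(0,1,0)$. The third loop bounds a disc in $X$, and $u-s=w$ on it, so its winding numbers are $(0,0,1)$. Hence the homomorphism is injective.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:class}
With the notation of \S\ref{sec:model}, the following statements are equivalent.
\begin{enumerate}[(1)]
\item Either $\Lambda\subseteq S$, or else $S\subseteq\Lambda$ and $\min(|p|,|q|)=1$.
\item The arrangement $\A$ is fiber-type.
\item The complement $M(\A)$ is a $K(\pi,1)$.
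\item The group $\pi_1(M(\A))$ has no subgroup isomorphic to $\Z^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\implies$(2). If $\Lambda\subseteq S$, then $H\cap H'\subseteq\bigcup\V$, so the line $\Q(p\alpha+q\beta)$ is absorbing. Suppose instead that $S\subseteq\Lambda$ and, by symmetry, $|q|=1$. If $a\in\Lambda$ and $u\in S$, then $b=\pm(u-pa)\in\Lambda$. Thus $H$ meets the members of $\V$ inside $H'$, and $\Q\beta$ is absorbing. In both cases $\A$ is fiber-type by Proposition~\ref{prop:bundle}.

(2)$\implies$(3). This was noted after Proposition~\ref{prop:bundle}.

(3)$\implies$(4). The isogeny $(\alpha,\beta)\colon T\to\G^2$ makes $T\setminus(H\cup H')$ finite over the affine surface $(\G\setminus\{\theta\})\times(\G\setminus\{\theta'\})$. So $M(\A)$ is the complement of a divisor in a smooth affine surface, and is itself affine. By the Andreotti--Frankel theorem \cite{AF} it is homotopy equivalent to a complex of dimension at most two. If it is aspherical, then every subgroup of its fundamental group has cohomological dimension at most two.

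(4)$\implies$(1). Assume that (1) fails, so that in particular $\Lambda\not\subseteq S$. Since $\pi_1(\widehat M)$ embeds in $\pi_1(M(\A))$, it is enough to verify the hypotheses of Lemma~\ref{lem:Z3}. There are two cases.

\emph{Case 1: $S\not\subseteq\Lambda$.} Move the origin so that $0\notin S$, and pick $s\in S\setminus\Lambda$. Choose a path $c$ in $\C\setminus\Lambda$ from a small value to $s$, meeting $S$ only at its endpoint. The required family $g_r$ exists provided that
\[
u\colon X\setminus u^{-1}(\Lambda)\longrightarrow\C\setminus\Lambda
\]
has the homotopy lifting property. Consider the arrangement $\A'=\{H,H',(p\alpha+q\beta,p\theta+q\theta')\}$. The line $\Q(p\alpha+q\beta)$ is absorbing for $\A'$, so Proposition~\ref{prop:bundle} gives a bundle $M(\A')\to B$ over a punctured copy $B$ of $\G$. The displayed map is a lift of this bundle map to covering spaces of $M(\A')$ and of $B$. Its composite with the covering $\C\setminus\Lambda\to B$ is therefore a fibration. By uniqueness of lifts to a covering space, the displayed map is a fibration too.

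\emph{Case 2: $S\subseteq\Lambda$ and $|p|,|q|\geq2$.} Here $S$ is a nonempty proper subset of $\Lambda$, so some point of $\Lambda\setminus S$ is at distance one from $S$. After moving the origin we have $0\notin S$ and a point $s\in S$ with $|s|=1$. Let $c$ be the straight path from a small positive multiple of $s$ to $s$. It meets $\Lambda$ only at $s$. By \eqref{eq:small} we may take $g_r=f_{c(r)}$.
\end{proof}

Together with the first paragraph of \S\ref{sec:model}, this proves Theorem~\ref{thm:C}.

\section{Complexity}

\subsection{Covering systems}
A \textbf{system of congruences} $\Sigma$ is a finite list of residue classes $r_j\bmod m_j$. It is a \textbf{covering system} if every integer belongs to one of these classes. We recall the reduction of Stockmeyer and Meyer, since we need the moduli that it produces to be small.

\begin{lemma}[\cite{SM}]\label{lem:SM}
Deciding whether $\Sigma$ is a covering system is $\coNP$-hard, even when the moduli are written in unary.
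\end{lemma}

\begin{proof}
Let $\Phi$ be a formula in conjunctive normal form with $v$ variables and three literals per clause. Attach the first $v$ primes to the variables. An integer $k$ defines a truth assignment, in which a variable is true when its prime divides $k$, and every assignment arises in this way.

Whether $k$ falsifies a given clause depends only on $k$ modulo the product $m$ of the primes of that clause. For each clause, list all falsifying classes modulo $m$. Since $m$ is bounded by a polynomial in $v$, this takes polynomial time. The resulting system covers $\Z$ if and only if $\Phi$ is unsatisfiable.
\end{proof}

\begin{definition}\label{def:ASigma}
Let $N$ be the least common multiple of the moduli of $\Sigma$. The arrangement $\A(\Sigma)$ in $\G^2$, with coordinates $(x,y)$, consists of
\[
Ny=0,\qquad N(x-y)=0,\qquad Nx=\tfrac12,
\]
and, for every $j$, the hypersurfaces
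\[
\frac N{m_j}\,x=\frac{\lambda}{m_j},\qquad\text{where }\lambda\in\Lambda/m_j\Lambda\text{ and }\operatorname{Re}\lambda\equiv r_j\pmod{m_j}.
\]
\end{definition}

Each congruence contributes one hypersurface in the toric case and $m_j$ hypersurfaces in the elliptic case. We also have $\log N\leq\sum_j\log m_j$. So $\A(\Sigma)$ can be computed in polynomial time when the moduli are given in unary.

\begin{theorem}\label{thm:hard}
If $\Sigma$ is a covering system, then $\A(\Sigma)$ is fiber-type. Otherwise $M(\A(\Sigma))$ is not a $K(\pi,1)$. Consequently, deciding asphericity is $\coNP$-hard in every fixed dimension $n\geq2$.
\end{theorem}

\begin{proof}
We are in the situation of \S\ref{sec:model}, with $a=Ny$, $b=N(x-y)$, $p=q=1$ and $u=Nx$. Here
\[
S=\bigl(\tfrac12+\Lambda\bigr)\cup\{\lambda\in\Lambda:\operatorname{Re}\lambda\equiv r_j\ (\mathrm{mod}\ m_j)\text{ for some }j\}.
\]
Since $S\not\subseteq\Lambda$, condition (1) of Theorem~\ref{thm:class} reduces to $\Lambda\subseteq S$. This says that $\Sigma$ is a covering system. Hardness for $n=2$ now follows from Lemma~\ref{lem:SM}. For larger $n$, add the coordinate hypersurfaces of $n-2$ new variables. This multiplies the complement by the aspherical space $(\G\setminus\{0\})^{n-2}$.
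\end{proof}

\begin{corollary}\label{cor:cert}
If the set of $K(\pi,1)$ toric arrangements, or the set of $K(\pi,1)$ elliptic arrangements, belongs to $\NP$, then $\NP=\coNP$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:hard}, every problem in $\coNP$ has a polynomial-time many-one reduction to each of these sets. The hypothesis thus gives $\coNP\subseteq\NP$, and taking complements gives equality.
\end{proof}

\begin{remark}\label{rem:lines}
In the toric case, the exponential map identifies $M(\A(\Sigma))$ with the complement in $\mathbb P^2$ of the zero set of
\[
XYZ\,(Y^N-Z^N)(X^N-Y^N)(X^N+Z^N)\prod_j\bigl(X^{N/m_j}-e^{2\pi i r_j/m_j}Z^{N/m_j}\bigr).
\]
This zero set is a union of lines. Hence the classical $K(\pi,1)$ problem is $\coNP$-hard for line arrangements that are presented as products of binomials.
\end{remark}

\begin{example}
The classes $0\bmod2$, $0\bmod3$, $1\bmod4$, $5\bmod6$ and $7\bmod12$ cover $\Z$. The corresponding toric arrangement has eight hypersurfaces and is fiber-type. The last class contributes the connected hypersurface $x=\frac7{12}$. Deleting it leaves the integer $7$ uncovered, and the fundamental group of the new complement contains $\Z^3$.
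\end{example}

\subsection{Modular hyperplanes}
A flat may contain exponentially many flats of codimension one, but few of them can be absorbing. The following lemma concerns only the matroid of the characters, and we claim no novelty for it. It uses the theorem that a finite geometric lattice has at least as many coatoms as atoms \cite{Greene}.

\begin{lemma}\label{lem:list}
A nonzero flat $W$ has at most $|\A|$ modular hyperplanes, and they can be listed in polynomial time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:modular}, the modular hyperplanes of $W$ and all their intersections are flats. Assume that there is at least one modular hyperplane. The intersections, ordered by reverse inclusion, then form a finite geometric lattice whose atoms are the modular hyperplanes. Let $V_0$ be the intersection of all of them. A coatom is a flat containing $V_0$ with codimension one, so it is spanned by $V_0$ and one character. There are thus at most $|\A|$ coatoms, and hence at most $|\A|$ atoms.

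To produce the list, choose flats $V_1\subset\dots\subset V_r=W$ with $\dim V_j=j$. The only hyperplane of $V_1$ is $0$, and it is modular. By Lemma~\ref{lem:modular}, a modular hyperplane $U$ of $V_{j+1}$ is either $V_j$, or is spanned by one character and the modular hyperplane $U\cap V_j$ of $V_j$. The list for $V_j$ therefore gives at most $|\A|^2+1$ candidates for $V_{j+1}$. We represent each flat by a basis of characters, and test each candidate by linear algebra on pairs of characters.
\end{proof}

\subsection{Recognizing fiber-type arrangements}

\begin{theorem}\label{thm:recognition}
Deciding whether an arrangement $\A$ of arbitrary dimension is fiber-type is $\coNP$-complete. It can be done in polynomial time under each of the following assumptions:
\begin{enumerate}[(a)]
\item $\theta=0$ for all $(\alpha,\theta)\in\A$;
\item all characters are primitive;
\item the characters are written in unary.
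\end{enumerate}
\end{theorem}

\begin{proof}
Hardness follows from Lemma~\ref{lem:SM} and Theorem~\ref{thm:hard}. For the upper bounds, observe that when $U$ is a flat, the data $p,q,d,\gamma$ of Lemma~\ref{lem:cross} can be computed in polynomial time. Moreover, every element of $Z$ has a representative of polynomial bit length.

Suppose that $\A$ is not fiber-type. By Corollary~\ref{cor:greedy}, some nonzero flat $W$ has no absorbing hyperplane. As a certificate we give $W$ and, for each modular hyperplane $U$ of $W$, a pair $H,H'$ and a point $z\in Z$ at which \eqref{eq:cover} fails. By Lemma~\ref{lem:list} this certificate has polynomial size, and a verifier can check that no modular hyperplane has been left out. Since absorbing hyperplanes are modular, a valid certificate proves that $\A$ is not fiber-type. So the problem is in $\coNP$.

Next we show that \eqref{eq:cover} can be decided in polynomial time under each of the three assumptions. The set $Z$ has $d$ elements in the toric case and $d^2$ in the elliptic case.
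\begin{enumerate}[(a)]
\item Here $Z$ is the $d$-torsion subgroup of $\G$, which contains an element of order $d$. Thus \eqref{eq:cover} holds if and only if $\A$ has a character $k\gamma$ with $d\mid k$.
\item Here $k=\pm1$, so each member of $\A$ accounts for at most one point of $Z$. If $d>|\A|$ then \eqref{eq:cover} fails, and otherwise we test all points of $Z$.
\item By Lemma~\ref{lem:cross}, $d$ divides a nonzero $2\times2$ minor of two characters. So $d$ is polynomially bounded, and again we test all points of $Z$.
\end{enumerate}

Now start with $W=\Q^n$. List the modular hyperplanes of $W$, replace $W$ by any one of them that is absorbing, and repeat. If we reach $W=0$, then $\A$ is fiber-type by Proposition~\ref{prop:bundle}. If we reach a nonzero flat without an absorbing hyperplane, then $\A$ is not fiber-type by Corollary~\ref{cor:greedy}.
\end{proof}

\begin{corollary}\label{cor:complete}
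For two-dimensional arrangements in which all but two of the hypersurfaces are parallel, deciding asphericity is $\coNP$-complete.
\end{corollary}

\begin{proof}
This class contains the arrangements $\A(\Sigma)$, so the problem is hard by Lemma~\ref{lem:SM} and Theorem~\ref{thm:hard}. It belongs to $\coNP$ by Theorem~\ref{thm:C} and Theorem~\ref{thm:recognition}.
\end{proof}

Every aspherical instance of our reduction is fiber-type. By Theorem~\ref{thm:recognition}, no reduction with this feature exists in cases (a)--(c), unless $\mathrm P=\NP$. The following question therefore needs a different source of aspherical arrangements.

\begin{question}\label{q:open}
Is asphericity $\coNP$-hard for toric arrangements of subgroups? Is it $\coNP$-hard for hyperplane arrangements given by a list of rational linear forms?
\end{question}

\begin{thebibliography}{99}

\bibitem{AF}
A.~Andreotti and T.~Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. (2) \textbf{69} (1959), 713--717.

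\bibitem{BD}
C.~Bibby and E.~Delucchi, \emph{Supersolvable posets and fiber-type abelian arrangements}, arXiv preprint, 2022.

\bibitem{Deligne}
P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem{FN}
E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem{Falk}
M.~Falk, \emph{$K(\pi,1)$ arrangements}, Topology \textbf{34} (1995), 141--154.

\bibitem{FR85}
M.~Falk and R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. \textbf{82} (1985), 77--88.

\bibitem{FR87}
M.~Falk and R.~Randell, \emph{On the homotopy theory of arrangements}, in: Complex analytic singularities, Adv. Stud. Pure Math. \textbf{8} (1987), 101--124.

\bibitem{FR00}
M.~Falk and R.~Randell, \emph{On the homotopy theory of arrangements, II}, in: Arrangements---Tokyo 1998, Adv. Stud. Pure Math. \textbf{27} (2000), 93--125.

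\bibitem{FG}
D.~R. Fulkerson and O.~A. Gross, \emph{Incidence matrices and interval graphs}, Pacific J. Math. \textbf{15} (1965), 835--855.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson, \emph{Computers and intractability}, W.~H. Freeman, 1979.

\bibitem{Greene}
C.~Greene, \emph{A rank inequality for finite geometric lattices}, J. Combinatorial Theory \textbf{9} (1970), 357--364.

\bibitem{Mucksch}
P.~M\"ucksch, \emph{On restrictions of $K(\pi,1)$-arrangements}, arXiv:2612.15027.

\bibitem{PS}
G.~Paolini and M.~Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. \textbf{224} (2021), 487--572.

\bibitem{Plaisted}
D.~A. Plaisted, \emph{New NP-hard and NP-complete polynomial and integer divisibility problems}, Theoret. Comput. Sci. \textbf{31} (1984), 125--138.

\bibitem{SM}
L.~J. Stockmeyer and A.~R. Meyer, \emph{Word problems requiring exponential time}, in: Proc. 5th ACM Symposium on Theory of Computing (1973), 1--9.

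\bibitem{Terao}
H.~Terao, \emph{Modular elements of lattices and topological fibration}, Adv. in Math. \textbf{62} (1986), 135--154.

\end{thebibliography}

\end{document}
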